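\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\reals{\mathbb R}
\def\vol{\mathrm{vol}}

\title{Contact Structures, $\sigma$-Confoliations, and Linear Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $\sigma$-Deformation Theorem of Oertel and
\'Swi\c atkowski, according to which a path of $\sigma$-confoliations cannot
join non-isotopic contact structures on a closed 3-manifold. A function with no
critical points on the maximal integral surface gives an explicit formula for a
perturbation to a contact structure. These perturbations satisfy a linear
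inequality, so a partition of unity joins them along the path. The only result
quoted from contact topology is Gray's Theorem. The same formula also handles
semi-smooth deformations.
\end{abstract}

\section{Introduction}\label{Introduction}

Throughout, $M$ is a closed oriented 3-manifold. Plane fields need not be
coorientable, and they are smooth except in Section \ref{SemiSmooth}.

\begin{defn}
Let $\xi$ be a plane field on $M$, written locally as $\ker\alpha$. We call
$\xi$ a {\it positive confoliation} if $\alpha\wedge d\alpha\ge0$ everywhere,
and a {\it negative confoliation} if $\alpha\wedge d\alpha\le0$ everywhere. A
confoliation is {\it contact} at the points where the inequality is strict, and
it is a {\it contact structure} if it is contact at all points.
\end{defn}

Confoliations were introduced by Eliashberg and Thurston \cite{ET}. In order to
represent contact structures by branched surfaces, Oertel and \'Swi\c atkowski
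\cite{OS} singled out the following class.

\begin{defn}
A confoliation $\xi$ is a {\it $\sigma$-confoliation} if it is contact outside
a smooth compact surface $F\subset M$, possibly empty, which is tangent to
$\xi$ and has no closed component. One calls $F$ the {\it maximal integral
surface} of $\xi$.
\end{defn}

A {\it $\sigma$-deformation} \cite[Definition 1.3]{OS} is a smooth family
$\xi_t$ of $\sigma$-confoliations whose maximal integral surfaces $F_t$ obey
some further conditions: up to isotopy they change only finitely often, each
time by gaining or losing handles of index 0 and 1. We will not need these
conditions.

Gray's Theorem (\cite{Gr}, \cite[Theorem 2.2.2]{Ge}) says that for a smooth
family $\xi_t$, $0\le t\le1$, of contact structures on $M$ there is a smooth
family $\phi_t$ of diffeomorphisms with $\phi_0=\mathrm{id}$ and
$(\phi_t)_*\xi_0=\xi_t$. Thus $\xi_0$ and $\xi_1$ are {\it isotopic}. (The
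generating vector field does not depend on the local defining forms, so no
coorientation is required.) Our aim is a short proof of the following extension
\cite[Theorem 1.4]{OS}.

\begin{thm}\label{MainThm} {\bf $\sigma$-Deformation Theorem.}
Let $\xi_t$, $0\le t\le1$, be a $\sigma$-deformation on $M$, or more generally
any smooth family of plane fields each of which is a $\sigma$-confoliation. If
$\xi_0$ and $\xi_1$ are contact structures, then they are isotopic.
\end{thm}

The proof in \cite{OS} removes $F_t$ one handle at a time, in charts adapted to
$\xi_t$. The removal has to be done with a parameter and continued across each
change of $F_t$. Removals that use different handle decompositions then have to
be reconciled, by a second induction.

Later work gives another route. A $\sigma$-confoliation is {\it transitive}:
every point is joined to the contact region by a curve tangent to the plane
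field. Transitive confoliations can be approximated by contact structures,
either by Altschuler's degenerate heat equation and a maximum principle for it
\cite{Al}, or by successive deformations along tangent arcs
\cite[Proposition 2.8.1]{ET}. Both methods are explained in \cite{Et}. Vogel
\cite[Theorem 4.2]{Vo} proved that all positive contact structures sufficiently
$C^0$-close to a transitive positive confoliation are isotopic. For cooriented
plane fields these results imply Theorem \ref{MainThm}, by compactness of
$[0,1]$. Vogel's theorem is much stronger than what is needed, however, and its
proof extends the polyhedral argument behind Colin's $C^0$-stability theorem
\cite{Co}.

We use none of these results. If $\xi=\ker\alpha$ is a positive
$\sigma$-confoliation and $f$ is a function whose restriction to $F$ has no
critical point, we show that
$$
\alpha+s\,e^{Kf}*(\alpha\wedge df)
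$$
is a contact form when $K$ is large and then $s>0$ is small. Here $*$ is the
Hodge star. The computation is in Section \ref{Perturbing}, and the proof of
the theorem is completed in Section \ref{Proof}.

Several of the ingredients are borrowed. Linear perturbations $\alpha+s\beta$,
and the pairing $\alpha\wedge d\beta+\beta\wedge d\alpha$ that controls them,
come from \cite{Al} and \cite{ET}. Altschuler's flow already moves a form in
directions of the type $*(\alpha\wedge du)$. Bowden \cite[Section 4]{Bo} uses
linear perturbations to turn families of foliations into families of contact
structures, and our treatment of the parameter follows that idea. The weight
$e^{Kf}$ is the classical barrier from the maximum principle of E.~Hopf. The
final step, applying Gray's Theorem along three sides of a rectangle, is as in
\cite{OS}. What we add is the observation that for a $\sigma$-confoliation one
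can simply write down $u=e^{Kf}/K$, so that there is no equation to solve and
there are no handles to keep track of.

In \cite{OS} the theorem is also extended, by a technique of moving charts, to
the semi-smooth plane fields that arise when pure contaminations are pinched.
In Section \ref{SemiSmooth}, which is not needed for Theorem \ref{MainThm}, we
obtain this extension from the same formula.

\section{Perturbing along maximal integral surfaces}\label{Perturbing}

We begin with notation. Fix a Riemannian metric on $M$, and let $\xi_t$,
$0\le t\le1$, be a family of plane fields. If $\xi_0$ is coorientable, then
$\xi_t=\ker\alpha_t$ for a family of 1-forms $\alpha_t$ of unit length, and the
word ``odd'' below can be ignored.

In general the forms $\alpha_t$ exist on the double cover $\hat M$ of
coorientations of $\xi_0$, since a coorientation at a point continues uniquely
in $t$. They are {\it odd}, meaning that the deck transformation changes their
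sign. We lift the metric, the orientation, and all functions and subsets from
$M$ to $\hat M$. The kernel of a nowhere zero odd 1-form descends to $M$, and
so does the wedge product of two odd forms. In particular, for odd 1-forms
$\alpha$ and $\beta$,
$$
\langle\alpha,\beta\rangle=*(\alpha\wedge d\beta+\beta\wedge d\alpha)
$$
is a function on $M$. For constants $s$ and $K$, a function $f$ on $M$, and an
odd 1-form $\gamma$, we have
\begin{align}
*\big((\alpha+s\beta)\wedge d(\alpha+s\beta)\big)
 &=*(\alpha\wedge d\alpha)+s\langle\alpha,\beta\rangle
   +s^2*(\beta\wedge d\beta),\label{Expansion}\\
\langle\alpha,e^{Kf}\gamma\rangle
 &=e^{Kf}\big(K*(\alpha\wedge df\wedge\gamma)
   +\langle\alpha,\gamma\rangle\big).\label{Leibniz}
\end{align}

The absence of closed components enters only through the next lemma, which is
standard.

\begin{lemma}\label{FunctionLemma}
If $F\subset M$ is a smooth compact surface with no closed component, then
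there is a smooth $f:M\to\reals$ such that $df$ is nonzero on $T_xF$ for every
$x\in F$.
\end{lemma}

\begin{proof}
Let $S$ be the double of $F$. It is a closed surface, and each of its
components meets the open set $S-F$. A Morse function $g$ on $S$ has finitely
many critical points. The diffeomorphisms of a connected surface act
transitively on $n$-tuples of distinct points, so some diffeomorphism $\phi$ of
$S$ carries all the critical points into $S-F$. Restrict $g\circ\phi^{-1}$ to
$F$, and extend the result smoothly to $M$.
\end{proof}

If one wishes to allow corners in $\partial F$, it is enough to apply the lemma
to a slightly larger surface.

\begin{lemma}\label{PerturbationLemma}
If $\xi=\ker\alpha$ is a $\sigma$-confoliation with maximal integral surface
$F$, then there is a smooth odd 1-form $\beta$ with
$\langle\alpha,\beta\rangle>0$ on $F$.
\end{lemma}

\begin{proof}
Take $f$ from Lemma \ref{FunctionLemma}. At a point $x\in F$ the form $df$ is
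nonzero on $T_xF=\ker\alpha$, so $\alpha\wedge df\ne0$ at $x$. Put
$\gamma=*(\alpha\wedge df)$ and $\beta=e^{Kf}\gamma$. These forms are odd, and
(\ref{Leibniz}) gives
$$
\langle\alpha,\beta\rangle
=e^{Kf}\big(K\,|\alpha\wedge df|^2+\langle\alpha,\gamma\rangle\big).
$$
Since $F$ is compact and $\gamma$ does not depend on $K$, this is positive on
$F$ for large $K$.
\end{proof}

\section{Proof of the $\sigma$-Deformation Theorem}\label{Proof}

The theorem follows from the fact that an entire family can be perturbed at
once.

\begin{proposition}\label{FamilyProp}
Let $\xi_t=\ker\alpha_t$, $0\le t\le1$, be a smooth family of positive
$\sigma$-confoliations. There are a smooth family of odd 1-forms $\beta_t$ and
a number $\epsilon>0$ such that $\xi_{s,t}=\ker(\alpha_t+s\beta_t)$ is a
positive contact structure for all $0<s\le\epsilon$ and $0\le t\le1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MainThm}, assuming Proposition
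\ref{FamilyProp}]
The set of $t$ for which $\xi_t$ is positive and the set for which it is
negative are closed and cover $[0,1]$. They are disjoint, because each $\xi_t$
is contact somewhere. So, after reversing the orientation of $M$ if necessary,
all the $\xi_t$ are positive. Since $\xi_0$ and $\xi_1$ are contact, the
families $\xi_{s,0}$, $\xi_{\epsilon,t}$ and $\xi_{s,1}$, with
$0\le s\le\epsilon$ and $0\le t\le 1$, consist of contact structures. By Gray's
Theorem, $\xi_0$, $\xi_{\epsilon,0}$, $\xi_{\epsilon,1}$ and $\xi_1$ are
isotopic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FamilyProp}]
Regard $c=*(\alpha_t\wedge d\alpha_t)$ as a nonnegative function on
$M\times[0,1]$. Its zero set $Z$ is compact, and the slice $Z_t\subset M$ at
time $t$ lies in $F_t$.

For a smooth odd 1-form $\beta$, put
$$
J(\beta)=\{t\in[0,1]:\langle\alpha_t,\beta\rangle>0\text{ on }Z_t\}.
$$
This set is open in $[0,1]$, since its complement is the projection of the
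compact set $\{(x,t)\in Z:\langle\alpha_t,\beta\rangle(x)\le0\}$. By Lemma
\ref{PerturbationLemma} the sets $J(\beta)$ cover $[0,1]$. Choose a finite
subcover $J(\beta^1),\dots,J(\beta^n)$ and a smooth partition of unity
$\rho_1,\dots,\rho_n$ subordinate to it, and put
$$
\beta_t=\sum_i\rho_i(t)\beta^i,\qquad
b=\langle\alpha_t,\beta_t\rangle,\qquad
q=*(\beta_t\wedge d\beta_t).
$$
The coefficients $\rho_i(t)$ are constant on $M$, so
$b=\sum_i\rho_i(t)\langle\alpha_t,\beta^i\rangle$. Hence $b>0$ on $Z$.

In other words, $c$ is positive on the compact set $\{b\le0\}$. As $c\ge0$
everywhere, there is therefore a constant $C>0$ such that $Cc+b$ is positive on
all of $M\times[0,1]$. Let $m>0$ be its minimum. For $0<s\le1/C$, the right
side of (\ref{Expansion}) for the form $\alpha_t+s\beta_t$ is
$$
c+sb+s^2q\ \ge\ s\,(Cc+b+sq)\ \ge\ s\,(m-s\max|q|).
$$
The last expression does not depend on $(x,t)$, and it is positive for all
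small $s>0$.
\end{proof}

This completes the proof of Theorem \ref{MainThm}. We also recover the
conclusion of \cite{OS} that a $\sigma$-confoliation determines a contact
structure.

\begin{corollary}
Every $\sigma$-confoliation $\xi$ is joined by a $\sigma$-deformation to a
contact structure, and the isotopy class of that structure depends only on
$\xi$.
\end{corollary}

\begin{proof}
We may assume that $\xi$ is positive. Apply Proposition \ref{FamilyProp} to the
constant family. Let $s:[0,1]\to[0,\epsilon]$ be a smooth function vanishing
exactly on $[0,1/2]$. Then $\xi_{s(u),0}$, $0\le u\le1$, is a
$\sigma$-deformation, with maximal integral surface $F$ for $u\le1/2$ and empty
for $u>1/2$. Given two $\sigma$-deformations from $\xi$ to contact structures,
reparametrize them to be stationary near $\xi$, join them there, and apply
Theorem \ref{MainThm}.
\end{proof}

\section{Semi-smooth $\sigma$-deformations}\label{SemiSmooth}

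In (\ref{Leibniz}) the coefficient of $K$ contains no derivative of $\alpha$.
For this reason the argument survives when $d\alpha$ is merely bounded. Recall
that a Lipschitz form is differentiable almost everywhere, and that its
derivative is bounded and agrees with the distributional one.

\begin{thm}\label{LipschitzThm}
Let $\xi_t=\ker\alpha_t$, $0\le t\le1$, be plane fields on $M$, with
$\alpha_t(x)$ of unit length and Lipschitz in $(x,t)$. Suppose there is a
continuous function $c:M\times[0,1]\to[0,\infty)$ such that for every $t$:
\begin{enumerate}
\item[(1)] $*(\alpha_t\wedge d\alpha_t)\ge c(\cdot,t)$ almost everywhere on
$M$;
\item[(2)] the zero set $Z_t$ of $c(\cdot,t)$ lies in a smooth compact surface
$F_t$ which is tangent to $\xi_t$ and has no closed component.
\end{enumerate}
If $\xi_0$ and $\xi_1$ are smooth contact structures, then they are isotopic.
\end{thm}

\begin{proof}
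We first perturb the family as before, and then smooth it.

\medskip\noindent{\bf Step 1. Perturbation.}
Fix $\tau\in[0,1]$. Take $f$ from Lemma \ref{FunctionLemma} for $F_\tau$, and
add a constant so that $f\ge0$. Let $\gamma$ be a smooth odd 1-form, uniformly
so close to $*(\alpha_\tau\wedge df)$ that
$*(\alpha_\tau\wedge df\wedge\gamma)>0$ on $F_\tau$. By continuity and
compactness there are open neighborhoods $U$ of $F_\tau$ and $J$ of $\tau$ such
that $*(\alpha_t\wedge df\wedge\gamma)$ has a positive lower bound on
$U\times J$, and $Z_t\subset U$ for $t\in J$. The functions
$\langle\alpha_t,\gamma\rangle$ are uniformly bounded. So by (\ref{Leibniz}),
for large $K$ the smooth form $\beta=e^{Kf}\gamma$ satisfies
$\langle\alpha_t,\beta\rangle\ge1$ almost everywhere on $U$, for every
$t\in J$.

Choose finitely many such triples $(U_i,J_i,\beta^i)$ with the $J_i$ covering
$[0,1]$. Take a subordinate partition of unity $\rho_i$, and put
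$\beta_t=\sum_i\rho_i(t)\beta^i$. The function $c$ has no zero on the compact
set
$$
A=\bigcup_i\,(M-U_i)\times\operatorname{supp}\rho_i,
$$
so $c\ge c_0$ on $A$ for some $c_0>0$. For every $t$ and almost every $x$ with
$(x,t)\notin A$ we have $\langle\alpha_t,\beta_t\rangle\ge1$. Let $N$ be a
common bound for $|\langle\alpha_t,\beta_t\rangle|$ and
$|\beta_t\wedge d\beta_t|$. By (\ref{Expansion}), for $s>0$ each of the forms
$\omega_t=\alpha_t+s\beta_t$ satisfies
$$
*(\omega_t\wedge d\omega_t)\ \ge\ \delta:=\min\{c_0-sN-s^2N,\ s-s^2N\}
$$
almost everywhere. Fix $s$ so small that $\delta>0$ and that, by Gray's
Theorem, $\ker\omega_0$ and $\ker\omega_1$ are isotopic to $\xi_0$ and $\xi_1$.

\medskip\noindent{\bf Step 2. Smoothing.}
Let $\chi_j$ be a partition of unity on $M$ subordinate to a finite cover by
oriented coordinate balls. For a form $\eta$ compactly supported in the $j$th
ball, or in its two lifts to $\hat M$, let $[\eta]_{j,r}$ be the form obtained
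by convolving its coefficients with a nonnegative mollifier of small radius
$r$. The forms
$$
\omega^r_t=\sum_j[\chi_j\omega_t]_{j,r}
$$
are smooth and odd. Write $o(1)$ for terms tending to zero with $r$, uniformly
in $(x,t)$. Then $\omega_t^r=\omega_t+o(1)$. The forms $d\chi_j\wedge\omega_t$
are continuous in $(x,t)$ and have sum zero, so
$$
d\omega^r_t=\sum_j[\chi_j\,d\omega_t]_{j,r}+o(1).
$$
Since $d\omega_t$ is uniformly bounded and $\omega_t$ varies by $O(r)$ on a
ball of radius $r$, we may move $\omega_t$ inside the convolution at the cost
of an error $O(r)$. Thus
$$
\omega^r_t\wedge d\omega^r_t
=\sum_j[\chi_j\,\omega_t\wedge d\omega_t]_{j,r}+o(1)
\ \ge\ \delta\sum_j[\chi_j\vol]_{j,r}+o(1)=\delta\,\vol+o(1).
$$
So for small $r$ all the $\omega^r_t$ are contact forms.

A contact form is joined to every sufficiently $C^1$-close form by a straight
segment of contact forms. By Gray's Theorem, the isotopy class is therefore
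locally constant in the $C^1$-topology. For fixed $r$ the path
$t\mapsto\omega^r_t$ is $C^1$-continuous, so $\ker\omega^r_0$ and
$\ker\omega^r_1$ are isotopic. Finally, $\omega_0$ and $\omega_1$ are smooth,
so $\omega^r_0\to\omega_0$ and $\omega^r_1\to\omega_1$ in $C^1$ as $r\to0$.
Hence $\ker\omega_0$ and $\ker\omega_1$ are isotopic as well.
\end{proof}

\begin{remark}
In a {\it semi-smooth $\sigma$-deformation} \cite[Section 8]{OS}, each $\xi_t$
is continuous, is a positive contact structure off $F_t$, and is smooth up to
$F_t$ from either side. We understand the smooth dependence on $t$ required
there to mean that this one-sided smoothness holds jointly in $(x,t)$. Such a
family is Lipschitz. Both one-sided limits of $\alpha_t\wedge d\alpha_t$ along
$F_t$ vanish, because $\alpha_t$ and $d\alpha_t$ pull back to zero on $F_t$.
Thus $c=*(\alpha_t\wedge d\alpha_t)$ is continuous, and Theorem
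\ref{LipschitzThm} gives \cite[Proposition 8.3]{OS}. It is from this
proposition that Oertel and \'Swi\c atkowski deduce that splitting and pinching
preserve the isotopy class of a contact structure. We do not repeat that
deduction.
\end{remark}

\end{document}
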